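\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\logit}{logit}

\begin{document}

\title{Global convergence of the EM algorithm for the two-class latent class model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The likelihood of a latent class model can have many critical points, both inside the model and on its boundary. We show that this does not obstruct estimation when the data come from a model with two classes that differ in many binary variables. Apart from product distributions, the true distribution is then the only critical point of the population likelihood, boundary included. The class weights are unknown, the variables need not be identically distributed, and the classes may overlap heavily. It follows that the EM algorithm converges to the true parameters from almost every starting point, and that on large samples it finds the maximum likelihood estimator. For any number of variables we also prove that EM almost never converges to a product distribution. This settles the two-class case of a conjecture of Zhang, Poupart and Trimponias.
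\end{abstract}

\maketitle

\section{Introduction}

In a latent class model the observed variables are independent given a hidden class. The same model is called naive Bayes in machine learning and the Dawid--Skene model in crowdsourcing \cite{DS}. It is usually fitted by the EM algorithm \cite{DLR}. When that algorithm was introduced, Fienberg \cite{Fienberg} raised two concerns: the likelihood equations may have several solutions, and the solutions may lie on the boundary of the parameter space. Allman et al.\ \cite{A+} confirmed both for the model $\M_n$ with $n$ binary variables and two classes. They described its boundary strata, whose number grows exponentially in $n$, and computed the maximum likelihood estimator (MLE) exactly for $n=3$. They also pointed out that no realistic global guarantee for EM is known. The basic question is whether spurious maxima persist when the model is correct and data are plentiful.

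Global guarantees exist for mixtures of two Gaussians \cite{XHM,DTZ17} and for Gaussian models with one hidden variable \cite{DDK}. For discrete variables the results we know are either local or special. EM converges from a start near the truth \cite{BWY}, which spectral methods can provide \cite{ZCZJ}. The likelihood of a symmetric binary latent tree with strong correlations is concave near the truth \cite{CLR}. Daskalakis, Tzamos and Zampetakis \cite{DTZ18} treat two binary variables, and conditionally identically distributed variables after a pre-training step. Zhang, Poupart and Trimponias \cite{ZPT} study EM near the parameters at which one class has weight zero. They prove that it almost surely escapes when $n=2$, and conjecture this in general \cite[Conjecture~B.1]{ZPT}.

\subsection{Outline of Results}
Our main result, Theorem~\ref{thm:main}, determines the critical points of the population likelihood over the closed parameter space. Apart from product distributions, there is only the truth. The hypothesis is that the difference between the classes is spread over many variables. It allows any fixed separation, however small, once $n$ is large. In particular, the likelihood has no spurious local maximum on any boundary stratum or in the interior.

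In Section~\ref{sec:EM} we turn to the algorithm. Theorem~\ref{thm:escape} holds for all $n\ge3$ and says that almost every EM orbit converges to a critical point that is not a product distribution. This is the two-class case of the conjecture in \cite{ZPT}. Together the two theorems give global convergence of EM for the population (Theorem~\ref{thm:global}) and for large samples (Corollary~\ref{cor:sample}).

The proof of Theorem~\ref{thm:main} starts from the fact that the likelihood is concave in the parameters of any one variable. Combined with monotonicity, this shows that at a critical point the fitted difference between the classes is roughly proportional to the true one. We then exclude fits in which one variable plays the role of the hidden class, and fits in which a tiny class describes a tail of the distribution. The remaining critical points are close to the truth, where an exact identity gives uniqueness.

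We do not settle the question for every distribution in $\M_n$. The cases left open are listed after Corollary~\ref{cor:local}.

\section{Definitions and Background}

Let $n\geq3$. For $z\in[0,1]^n$, let $B_z$ be the product distribution on $\{0,1\}^n$ with mean $z$. A parameter $\theta=(\lambda,q_0,q_1)\in\Theta=[0,1]^{2n+1}$ defines
\[
Q=\lambda_0Q_0+\lambda_1Q_1,\qquad Q_h=B_{q_h},\qquad \lambda_1=\lambda,\quad\lambda_0=1-\lambda ,
\]
and $\M_n$ is the set of these distributions. Exchanging the two classes is called \emph{label swapping}. The true distribution $P=\pi_0P_0+\pi_1P_1$ is given in the same way by a parameter $\theta^*=(\pi,p_0,p_1)$ in the interior of $\Theta$. Put
\[
u=p_1-p_0,\qquad v=q_1-q_0,\qquad m=\pi_0p_0+\pi_1p_1,\qquad S=|u|^2,\qquad \Lambda=\lambda_0\lambda_1 ,
\]
where $|\cdot|$ is the Euclidean norm. \emph{Throughout we assume that $u_i\ne0$ for all $i$.} After recoding the variables we have $u_i>0$, and we write $\bar u=\max_iu_i$. Expectation under $(1-\rho)P_0+\rho P_1$ is denoted by $\E_\rho$, and $\E=\E_\pi$. Unmarked variances and covariances refer to $P$. The population log-likelihood is
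\[
\ell(\theta)=\E\log Q(x).
\]

\begin{definition}
A point $\theta\in\Theta$ is \emph{critical} if $\ell(\theta)>-\infty$ and $\nabla\ell(\theta)\cdot(\theta'-\theta)\le0$ for all $\theta'\in\Theta$. It is \emph{trivial} if $Q$ is a product distribution, that is, if $\Lambda=0$ or $v$ has at most one nonzero entry.
\end{definition}

Every local maximum is critical, also on the boundary of $\Theta$. At a critical point $Q(x)>0$ for all $x$. Let $\sigma(t)=1/(1+e^{-t})$, with inverse $\logit$. The posterior probability of class $1$ is
\[
w=\lambda_1Q_1/Q=\sigma(L).
\]
In the interior of $\Theta$, the function $L$ is affine in $x$, with coefficients $a_i=\logit q_{1i}-\logit q_{0i}$. On the boundary, $L$ and $a_i$ may be infinite. We write $w^*$ and $L^*$ for these functions at $\theta^*$. One step of the EM algorithm is
\begin{equation}\label{eq:EM}
\lambda'=\E w,\qquad q_1'=\frac{\E[xw]}{\E w},\qquad q_0'=\frac{\E[x(1-w)]}{\E[1-w]}.
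\end{equation}

For a function $f$ on $\{0,1\}^n$, let $\partial_if$ be its value at $x_i=1$ minus its value at $x_i=0$. We use the following standard facts about product distributions; see \cite{BLM}.
\begin{itemize}
\item The Margulis--Russo formula: $\frac{\partial}{\partial z_i}\E_{B_z}f=\E_{B_z}\partial_if$.
\item Monotone coupling: if $z\le z'$, then $B_z$ and $B_{z'}$ can be coupled so that $x\le x'$.
\item The Efron--Stein inequality: $\Var_{B_z}f\le\sum_iz_i(1-z_i)\E_{B_z}(\partial_if)^2$.
\item Hoeffding's inequality: an affine $f$ is sub-Gaussian about its mean, with variance proxy $|\nabla f|^2/4$.
\end{itemize}
We also use Cantelli's inequality: any random variable $X$ of finite variance is at most its mean plus $t$ with probability at least $t^2/(t^2+\Var X)$.

\section{Critical points over $\M_n$}\label{sec:critical}

\subsection{One variable at a time}
Fix a nontrivial critical point $\theta$ and an index $i$. A superscript $(i)$ means that $x_i$ is omitted. For $0<\tau<1$ put
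\[
Q^{(i)}_\tau=(1-\tau)Q_0^{(i)}+\tau Q_1^{(i)},\qquad W_{i,\tau}=\frac{\tau Q_1^{(i)}}{Q_\tau^{(i)}},\qquad
f_\tau=\frac{Q_1^{(i)}-Q_0^{(i)}}{Q^{(i)}_\tau}=\frac{W_{i,\tau}-\tau}{\tau(1-\tau)} .
\]
For $c\in\{0,1\}$, let $\rho_c$ and $\tau_c$ be the probabilities of class $1$ given $x_i=c$, under $P$ and $Q$ respectively. Let $w^c$ be $w$ with $x_i$ set to $c$. Since $Q>0$, we have $w^c=\lim_{\tau\to\tau_c}W_{i,\tau}$, even if $\tau_c\in\{0,1\}$.

\begin{lemma}\label{lem:slice}
The distribution $Q$ has mean $m$, and $\E_{\rho_c}w^c=\tau_c$. For $0<\tau<1$,
\begin{equation}\label{eq:sign}
\E_{\rho_c}W_{i,\tau}-\tau\quad\text{has the same sign as}\quad\tau_c-\tau .
\end{equation}
In particular, $\theta$ is a fixed point of \eqref{eq:EM}.
\end{lemma}

\begin{proof}
Since $\Lambda>0$, the four numbers $\lambda_hQ_h(x_i=c)$ can replace $\lambda,q_{0i},q_{1i}$ as smooth coordinates. They range over a simplex and $Q$ is linear in them. So $\ell$ is concave in these coordinates, and $\theta$ maximizes it. Now
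\[
\ell=\sum_cP(x_i=c)\Big(\log Q(x_i=c)+\E_{\rho_c}\log Q^{(i)}_{\tau_c}\Big).
\]
Hence $Q(x_i=c)=P(x_i=c)$, and $\tau_c$ maximizes $\E_{\rho_c}\log Q_\tau^{(i)}$ over $[0,1]$. This function of $\tau$ has derivative $\E_{\rho_c}f_\tau$, and it is strictly concave because $Q_0^{(i)}\ne Q_1^{(i)}$. This gives \eqref{eq:sign}, and also $\E_{\rho_c}w^c=\tau_c$ when $0<\tau_c<1$. If $\tau_c\in\{0,1\}$, then $w^c=\tau_c$ identically.
\end{proof}

Thus $\E w=\lambda$ and $\Cov(x_i,w)=\Lambda v_i$. Conditioning on the true class, and then on $x_i$, gives
\begin{align}
\Lambda v_i&=\pi_0\pi_1u_i\,(\E_1-\E_0)w+\sum_{k}\pi_kp_{ki}(1-p_{ki})\,\E_k\partial_iw,\label{eq:cov}\\
(\E_1-\E_0)w&=\sum_cP_1(x_i=c)\,(\E_1-\E_0)w^c+u_i\,\E_0\partial_iw.\label{eq:split}
\end{align}
We also record that
\begin{equation}\label{eq:gaps}
\rho_1-\rho_0=\frac{\pi_0\pi_1u_i}{m_i(1-m_i)},\qquad \tau_1-\tau_0=\frac{\Lambda v_i}{m_i(1-m_i)} .
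\end{equation}
The argument is organized around three numbers:
\[
D=\frac{(\E_1-\E_0)w}{\Lambda},\qquad V=\frac{\Var w}{\Lambda},\qquad b=\sum_iu_iv_i .
\]

\begin{lemma}\label{lem:align}
After label swapping if necessary, $D>0$ and $v_i\ge\pi_0\pi_1Du_i>0$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $v_i>0$, so that $\tau_0<\tau_1$. By \eqref{eq:sign}, $(\E_1-\E_0)W_{i,\tau}>0$ for $\tau_0<\tau<\tau_1$. Letting $\tau\to\tau_c$ shows that all terms on the right of \eqref{eq:split} are nonnegative. If the last one vanishes, then $w^0=W_{i,\tau}=w^1$ and the others are positive. Hence $D>0$. In the same way $v_i<0$ implies $D<0$. So we may assume that $v\ge0$ and $D>0$, and the bound follows from \eqref{eq:cov}.
\end{proof}

We use this labelling from now on, so $w$ is increasing in $x$. For the rest of the section,
\begin{equation}\label{eq:delta}
\pi\text{ and all }p_{ki}\text{ lie in }[\delta,1-\delta].
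\end{equation}
We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ with $C$ depending only on $\delta$, and $\alpha\asymp\beta$ if $\alpha\lesssim\beta\lesssim\alpha$. Since $\rho_0,\rho_1\in[\delta^2,1-\delta^2]$, the expectations of a nonnegative function under $\E$ and $\E_\rho$ are comparable for $\rho_0\le\rho\le\rho_1$.

Let $W_i=W_{i,\lambda}$. As $\tau_0<\lambda<\tau_1$, by \eqref{eq:sign} there is $\rho^*\in(\rho_0,\rho_1)$ with $\E_{\rho^*}W_i=\lambda$. Define
\[
D_i=\frac{(\E_1-\E_0)W_i}{\Lambda},\qquad V_i=\frac{\E_{\rho^*}(W_i-\lambda)^2}{\Lambda},\qquad b_i=b-u_iv_i .
\]
Let $\E^s$ denote expectation under $B_{p_0+su}$, for $0\le s\le1$.

\begin{lemma}\label{lem:shift}
The following hold for $w,D,V,b$. They also hold for $W_i,D_i,V_i,b_i$, with the variable $x_i$ omitted.
\begin{enumerate}
\item[(a)] $D\lesssim1$ and $\Lambda D^2\lesssim V\le1$.
\item[(b)] $\E^{s'}\sigma\big(L-(s'-s)b\big)\ge\E^s\sigma(L)$ for $s\le s'$.
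\item[(c)] $D\ge(1-V)\,b/(1+b)$.
\item[(d)] If all $a_l\le1$, then $D\gtrsim\min\{1,b/(1+|a|^2)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $w$; for $W_i$, replace $\pi$ by $\rho^*$. Part (a) follows from $\E_1w\le\lambda_1/\pi_1$, $\E_0[1-w]\le\lambda_0/\pi_0$ and $\pi_0\pi_1(\Lambda D)^2\le\Var w\le\Lambda$.

For a variable $x_l$, with $w^0,w^1$ defined accordingly, direct computation gives
\begin{equation}\label{eq:partial}
\partial_lw=(1-e^{-a_l})\,w^1(1-w^0)\ \ge\ v_l\,w(1-w),
\end{equation}
since $1-e^{-a_l}=v_l/\big(q_{1l}(1-q_{0l})\big)$. The same holds for $\sigma(L-t)$ in place of $w$. So $F(s,t)=\E^s\sigma(L-t)$ satisfies $\partial F/\partial s\ge-b\,\partial F/\partial t$, which proves (b). At $t=0$ this gives
\begin{equation}\label{eq:russo}
\Lambda D\ge b\,\min_s\E^s[w(1-w)].
\end{equation}
By monotone coupling, the means of a $1$-Lipschitz function of $w$ under $\E^s$ and $\E$ differ by at most $\Lambda D$. Since $\E[w(1-w)]=\Lambda(1-V)$, we get $D\ge b(1-V-D)$, which is (c).

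For (d) we may assume that $D\le1/2$. Then $(\E^sw)(1-\E^sw)\ge\Lambda/2$, and the left side equals $\E^s[w(1-w)]+\Var^sw$. By \eqref{eq:partial}, $\partial_lw\lesssim a_lw(1-w)$, so Efron--Stein gives $\Var^sw\lesssim|a|^2\,\E^s[w(1-w)]$. Now apply \eqref{eq:russo}.
\end{proof}

The next lemma says that $v$ is roughly proportional to $u$, with ratio $D/V$.

\begin{lemma}\label{lem:item}
There are an index $j$ and a constant $c_0=c_0(\delta)>0$ such that:
\begin{enumerate}
\item[(a)] $v_iV_i\lesssim u_iD_i$ for all $i$;
\item[(b)] $D_i\lesssim D$ for all $i$;
\item[(c)] $v_i\lesssim u_iD/V$ for all $i\ne j$;
\item[(d)] $v_i\gtrsim\min\{1,u_iD/V\}$ whenever $u_iv_i\le c_0D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\tau\in[\tau_0,\tau_1]$ satisfies $\tau\le\lambda/\delta$ and $1-\tau\le(1-\lambda)/\delta$. Call such a $\tau$ \emph{central} if also $\tau(1-\tau)\gtrsim\Lambda$. Then $\tau\asymp\lambda$ and $1-\tau\asymp1-\lambda$. In that case $f_\tau=f_\lambda/(1+(\tau-\lambda)f_\lambda)$, and the denominator is $\asymp1$ on the whole possible range $[-1/\lambda_0,1/\lambda_1]$ of $f_\lambda$. Hence $f_\tau$ has the sign and the order of $f_\lambda$, and it is an increasing bi-Lipschitz function of $f_\lambda$. Using monotone coupling for the first relation, we get for central $\tau,\tau'$
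\begin{equation}\label{eq:central}
(\E_1-\E_0)f_\tau\asymp D_i,\qquad \E_{\rho_c}[f_\tau f_{\tau'}]\asymp V_i/\Lambda .
\end{equation}
Since $f_\tau-f_{\tau'}=(\tau'-\tau)f_\tau f_{\tau'}$, we have
\begin{equation}\label{eq:twopoint}
\E_{\rho_1}f_{\tau'}-\E_{\rho_0}f_\tau=(\rho_1-\rho_0)(\E_1-\E_0)f_{\tau'}-(\tau'-\tau)\,\E_{\rho_0}[f_\tau f_{\tau'}].
\end{equation}

(a) The points $\tau=(\tau_0+\lambda)/2$ and $\tau'=(\tau_1+\lambda)/2$ are central, and for them the left side of \eqref{eq:twopoint} is positive by \eqref{eq:sign}. Now use \eqref{eq:gaps} and \eqref{eq:central}.

(b) Let $\eta>0$ be a small constant. If $\tau_c(1-\tau_c)\ge\eta\Lambda$ for some $c$, then $(\E_1-\E_0)w^c\asymp\Lambda D_i$, and \eqref{eq:split} gives the claim. Otherwise $\tau_0<\eta\lambda$ and $1-\tau_1<\eta(1-\lambda)$, so that $q_{0i}<\eta$ and $q_{1i}>1-\eta$. Then $v_i\asymp1$, $\Lambda\asymp1$ and $\E_0\partial_iw\ge1-O(\eta)\ge1/2$. So $D\gtrsim u_i$ by \eqref{eq:split}. Part (a) and $V_i\gtrsim D_i^2$ give $D_i\lesssim u_i$.

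(c) Put $U_i=\E\Var(w\mid x_i)/\Lambda\le V$. We have $w^c-\tau_c=\tau_c(1-\tau_c)f_{\tau_c}$, and the upper bounds on $\tau_c$ and $1-\tau_c$ give $|w^c-\tau_c|\le\Lambda|f_\lambda|/\delta$. Hence $U_i\lesssim V_i$. Let $\gamma_i=\Cov(x_i,w)/\sqrt{\Var x_i}$, and let $j$ maximize $\gamma_j$. Fix $i\neq j$, and let $\varrho$ be the correlation of $x_i$ and $x_j$. By \eqref{eq:delta}, $1-\varrho\gtrsim1$. The residual $w-\E[w\mid x_i]$ has covariance $\gamma_j-\varrho\gamma_i\gtrsim\gamma_i$ with the standardized $x_j$. So $\Lambda U_i\gtrsim\gamma_i^2$. As $\Lambda V=\Lambda U_i+\gamma_i^2$, we get $V\lesssim U_i\lesssim V_i$. Combine this with (a) and (b).

(d) We may assume that $v_i\le\delta/2$, so that $\tau_0$ and $\tau_1$ are central. For these two points the left side of \eqref{eq:twopoint} vanishes, whence $v_iV_i\asymp u_iD_i$. By \eqref{eq:central}, $V_i\asymp U_i\le V$. By \eqref{eq:cov}, $\E_0\partial_iw\lesssim\Lambda v_i$, so \eqref{eq:split} gives $D\lesssim D_i+u_iv_i$. For small $c_0$ this yields $D\lesssim D_i$.
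\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is $n_0$ with the following property. Suppose that $P$ satisfies \eqref{eq:delta} and one of the conditions
\begin{enumerate}
\item[(A)] $n\ge n_0$, \ $S\ge\delta$, \ and \ $\bar u^2\le S/(\delta n)$;
\item[(B)] $S\ge n_0\log n$.
\end{enumerate}
Then $\theta^*$ and its label swap are the only nontrivial critical points of $\ell$ on $\Theta$.
\end{theorem}

\begin{corollary}\label{cor:local}
Under these hypotheses, $P$ is the only local maximum of finite value of $Q\mapsto\E\log Q$ on $\M_n$.
\end{corollary}

\begin{proof}
By the theorem it suffices to exclude product distributions. A product distribution other than $B_m$ is improved by moving its mean towards $m$. The distribution $\sum_k\pi_kB_{m+\varepsilon(p_k-m)}$ improves on $B_m$ by $\varepsilon^2\sum_{i<l}\operatorname{Corr}(x_i,x_l)^2+O(\varepsilon^3)$.
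\end{proof}

We comment on the hypotheses before giving the proof.

\smallskip
(a) \emph{Overlapping classes}. The last inequality in (A) says that no $u_i^2$ is much larger than the average. It is analogous to incoherence in matrix completion. Condition (A) covers $u_i\asymp n^{-1/2}$ with any fixed positive constant, in which case even the Bayes classifier may be barely better than guessing.

\smallskip
(b) \emph{Typical parameters}. If $\delta<1/2$ and the $p_{ki}$ are drawn independently and uniformly from $[\delta,1-\delta]$, then (B) holds with probability tending to one as $n\to\infty$.

\smallskip
(c) \emph{What remains open}. The constant $n_0$ comes from a compactness argument and is not explicit. The theorem does not cover small $n$, or a weak signal carried by a few variables, or $S\to0$ with $n$ fixed. We know of no counterexample in these cases.

\smallskip
Suppose that the theorem fails for some $\delta$. Letting $n_0\to\infty$, we get a sequence of distributions $P$ and nontrivial critical points $\theta\ne\theta^*$, labelled as in Lemma~\ref{lem:align}. All limits below are taken along this sequence. We pass to subsequences freely, and implied constants may now depend on the subsequence. We have
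\[
S\ge\delta,\qquad \bar u^2=o(S),\qquad\text{and either}\quad S\to\infty\quad\text{or}\quad S\asymp1,\ \bar u\to0 .
\]
Replacing $x$ by $1-x$ and swapping the labels in both $P$ and $Q$ preserves $u$ and $v$, and replaces $w$ by $1-w$. We refer to this as the \emph{reflection}.

The first step shows that the fitted classes are correlated with the true ones.

\begin{lemma}\label{lem:D}
We have $D\asymp1$.
\end{lemma}

\begin{proof}
Suppose that $D\to0$. If also $V\to0$, then Lemma~\ref{lem:shift}(c) gives $b\lesssim D$. So only $O(1)$ indices have $u_iv_i>c_0D$. For all other indices, $u_iv_i\gtrsim u_i^2\min\{1,D/V\}$ by Lemma~\ref{lem:item}(d). Summing and using $\bar u^2=o(S)$ gives $D\gtrsim\delta\min\{1,D/V\}$, which is impossible.

Hence $V\gtrsim1$. Lemmas~\ref{lem:align} and \ref{lem:item}(c) give $a_i\asymp v_i\asymp Du_i$ for $i\ne j$. By Lemma~\ref{lem:item}(b), and Lemma~\ref{lem:shift}(d) applied to $W_j$,
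\[
D\gtrsim D_j\gtrsim\min\Big\{1,\frac{DS}{1+D^2S}\Big\}.
\]
This forces $S\asymp1$. So all variables except $x_j$ are nearly ignored by the fit. We show that moving the classes apart in those variables increases $\ell$.

Let $R_t$ be the product distribution with mean $q_0+tv$ on the variables other than $x_j$, and let $\tau_0,\tau_1$ refer to $x_j$. For small $\varepsilon\ge0$ define
\[
Q^\varepsilon(x)=P(x_j)\big[(1-\tau^\varepsilon)R_{-\varepsilon}+\tau^\varepsilon R_{1+\varepsilon}\big],\qquad
\tau^\varepsilon=\frac{\tau+\varepsilon}{1+2\varepsilon},\quad\tau=\tau_{x_j}.
\]
This comes from a smooth curve in $\Theta$ that starts at $\theta$, also when $\tau_c\in\{0,1\}$. Put
\[
h(t)=\frac{R_t}{R_\lambda}=\prod_{i\ne j}\big(1+(t-\lambda)z_i\big),\qquad z_i=\frac{v_i(x_i-m_i)}{m_i(1-m_i)},\qquad Z=\sum_{i\neq j}z_i .
\]
Integration by parts gives
\[
\frac{d}{d\varepsilon}\log Q^\varepsilon\Big|_{\varepsilon=0}
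=\frac{\int_0^1\big((1-\tau)(1-t)+\tau t\big)\,h''(t)\,dt}{(1-\tau)h(0)+\tau h(1)} .
\]
The kernel in the numerator has integral $1/2$. We have $\sum z_i^2\lesssim D^2$, and $Z/D$ has bounded exponential moments under $P$ by Hoeffding's inequality. Uniformly in $t$,
\[
\log h(t)=(t-\lambda)Z+O(D^2),\qquad h''(t)=h(t)\Big[\big(Z+O(D^2)\big)^2-\sum z_i^2+O(D^3)\Big].
\]
So the derivative of $\ell$ along the curve is $\sum_{i<l}\E[z_iz_l]+O(D^3)$, with $i,l\neq j$. Here $\E[z_iz_l]\asymp u_iv_iu_lv_l\asymp D^2u_i^2u_l^2$. Since $\bar u^2=o(S)$, the sum is $\asymp D^2$. Thus the derivative is positive, and $\theta$ is not critical.
\end{proof}

Now $u_iv_i>c_0D$ implies $v_i\gtrsim1$. So Lemma~\ref{lem:item} gives
\begin{equation}\label{eq:prop}
v_i\gtrsim\min\{1,u_i/V\}\ \text{ for all }i,\qquad v_i\lesssim\min\{1,u_i/V\}\ \text{ for }i\ne j,
\end{equation}
and therefore
\begin{equation}\label{eq:b}
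b\gtrsim S\min\{1/\bar u,1/V\}\ge S .
\end{equation}

The second step excludes a class of vanishing weight.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda\asymp1$.
\end{lemma}

\begin{proof}
By reflection we may suppose that $\lambda\to0$. Then $q_0=m-\lambda v$ has entries in $[\delta/2,1-\delta/2]$. We will contradict the equation $\E_{Q_1}[P/Q]=1$, which restates $\E w=\lambda$. Let $y=p_1-q_0=\pi_0u+\lambda v$.

\emph{Step 1: $b\to\infty$ and $|v|\le b\,e^{o(b)}$.} If $S\to\infty$, then $b\to\infty$ by \eqref{eq:b}. Suppose that $S\asymp1$. If $V\gtrsim1$, then $|v|\lesssim1$ by \eqref{eq:prop}, and
\[
V\lesssim\lambda\,\E\big[(Q_1/Q_0)^2\big]\le\lambda\exp\big(O(y\cdot v+|v|^2)\big)\to0,
\]
a contradiction. So $V\to0$, and again $b\to\infty$ by \eqref{eq:b}.

Under (A), the bounds \eqref{eq:prop} and \eqref{eq:b} give $|v|\lesssim1+\sqrt n\,\bar u\min\{1/\bar u,1/V\}\lesssim b$. Under (B), $|v|^2\le n\le e^{o(b)}$.

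\emph{Step 2: $P(L>\varepsilon b)=o(\lambda)$ for each fixed $\varepsilon>0$.} If $V\to0$, this follows from $P(L>0)\le4\E w^2=4(\Lambda V+\lambda^2)$. Suppose instead that $V\gtrsim1$ and $P(L>\varepsilon b)\gtrsim\lambda$. For every $i$ we have $L\le\logit W_i+O(1)$. So for fixed $\eta>0$, eventually $W_{i,\eta\lambda}\ge1/2$ on the event $L>\varepsilon b$. Hence $\E_{\rho_0}W_{i,\eta\lambda}\gtrsim\lambda$, with a constant independent of $i$ and $\eta$. For small $\eta$, \eqref{eq:sign} gives $\tau_0>\eta\lambda$, that is, $1-q_{1i}\gtrsim1$.

Thus $a_i\asymp v_i$ for all $i$, and $|a|^2\lesssim1+S\lesssim b$. Let $L_+=\max\{L,0\}$. Then $0\le\partial_iL_+\le a_i\mathbf 1_{\{L>-C\}}$ for a constant $C$, and $P_k(L>-C)\lesssim\E_kw\lesssim\lambda$. Since $P_k(L_+>0)\to0$, Efron--Stein gives
\[
\E_kL_+^2\lesssim\Var_{P_k}L_+\lesssim b\lambda .
\]
So $P(L>\varepsilon b)\lesssim\lambda/(\varepsilon^2b)=o(\lambda)$ after all.

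\emph{Step 3: $q_1\ge p_1-o(1)\,u$.} By Lemma~\ref{lem:shift}(b) and Step 2,
\[
\E_0w\le\E_1\sigma(L-b)\le P_1(L>b/2)+2e^{-b/2}\,\E_1w=o(\lambda).
\]
So $D=(1+o(1))/\pi_1$, and Lemma~\ref{lem:align} gives $v\ge(\pi_0-o(1))u$. The claim follows, since $q_1=m+\lambda_0v$ and $p_1=m+\pi_0u$.

\emph{Step 4: a change of measure, as in the lower bound of Cram\'er's theorem.} Let $G=\log(P_1/Q_0)$. Its mean under $Q_1$ is
\[
M=\sum_i\Big[\KL(p_{1i}\|q_{0i})+(q_{1i}-p_{1i})(\logit p_{1i}-\logit q_{0i})\Big].
\]
The divergence is $\asymp y_i^2$, and the difference of logits is $\asymp y_i$. By Step 3, $v\ge(1-o(1))y$ and $M\asymp y\cdot v$. So $M\gtrsim b$ and $M\gtrsim|y|^2$. Hoeffding's inequality gives $Q_1(G<M/2)\le e^{-cM}$ for a constant $c>0$.

The distribution $\widehat P=Pw/\lambda$ has the same mean as $Q_1$. Both are supported on the face of the cube where $x_i=1$ whenever $q_{1i}=1$, and $L$ is finite and affine on this face. Hence $\E_{Q_1}L=\E_{\widehat P}L$. By Markov's inequality,
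\[
\widehat P(L>t)\le\frac{P(L>t)}{\lambda}\le2e^{-t}\,\E[Q_1/Q_0]\le2e^{CM-t}
\]
for a constant $C$. With Step 2 this gives $\E_{\widehat P}L_+\le\varepsilon b+o(M)+2$ for every $\varepsilon>0$. So $\E_{Q_1}L\le M/8$ eventually. Moreover,
\[
\Var_{Q_1}L=\sum_{i:\,q_{1i}<1}q_{1i}(1-q_{1i})a_i^2\lesssim|v|^2 ,
\]
because each term is bounded, and $a_i\asymp v_i$ when $v_i$ is small. Cantelli's inequality and Step 1 now give $Q_1(L\le M/4)\ge e^{-o(M)}$. Since $Q\le Q_0(1+e^L)$,
\[
1=\E_{Q_1}\frac PQ\ \ge\ \pi_1\,\E_{Q_1}\frac{e^G}{1+e^L}\ \ge\ \frac{\pi_1e^{M/2}}{1+e^{M/4}}\big(e^{-o(M)}-e^{-cM}\big)\longrightarrow\infty .\qedhere
\]
\end{proof}

It follows that
\begin{equation}\label{eq:vu}
V\asymp1\qquad\text{and}\qquad v_i\asymp u_i\ \text{ for all }i .
\end{equation}
Indeed, $V\gtrsim\Lambda D^2\gtrsim1$ and $v\gtrsim u$. Since $b_i\gtrsim1$, Lemma~\ref{lem:shift}(a,c) gives $V_i\gtrsim D_i^2\gtrsim(1-V_i)^2$. So $V_i\gtrsim1$, and Lemma~\ref{lem:item}(a) applies to every $i$, including $j$.

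We now treat strong and bounded separation in turn.

\begin{lemma}\label{lem:strong}
Suppose that $S\to\infty$. Then all $q_{hi}$ are bounded away from $0$ and $1$. There is $c>0$ such that, with probability at least $1-e^{-cS}$, both $L$ and $L^*$ exceed $cS$ under $P_1$, and both are below $-cS$ under $P_0$.
\end{lemma}

\begin{proof}
Let $s=1-1/|u|$. The means of $P_1$ and $B_{p_0+su}$ are at distance one, so the $\chi^2$-divergence between them is bounded. By Cauchy--Schwarz, $\E^sW_i\gtrsim(\E_1W_i)^2\ge\lambda^2\gtrsim1$. Lemma~\ref{lem:shift}(b) gives
\[
\E_1\,\sigma\big(\logit W_i-b_i/|u|\big)\gtrsim1,\qquad\text{where } b_i/|u|\gtrsim|u|\to\infty .
\]
So for each fixed $\tau>0$, eventually $\E_{\rho_0}W_{i,\tau}\gtrsim1$, with a constant independent of $i$ and $\tau$. By \eqref{eq:sign}, $\tau_0\gtrsim1$, and by reflection $1-\tau_1\gtrsim1$. This proves the first claim, and it shows that $a_i\asymp u_i$.

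Next, $\E[wL]=\lambda\,\E_{Q_1}L=\lambda\big(\logit\lambda+\KL(Q_1\|Q_0)\big)\gtrsim S$. On the other hand, $\E_0L\le\E_1L$ and $\Var_{P_k}L\lesssim S$, so $\E[wL]\le\lambda\,\E_1L+O(\sqrt S)$. Hence $\E_1L\gtrsim S$. Also $\E_1L^*=\logit\pi+\KL(P_1\|P_0)\gtrsim S$. Hoeffding's inequality and reflection finish the proof.
\end{proof}

\begin{lemma}\label{lem:moderate}
Suppose that $S\asymp1$. Then $|\theta-\theta^*|\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:vu}, all of $p_{ki},q_{hi}$ are within $O(\bar u)$ of $m_i$, and $\bar u\to0$. By \eqref{eq:partial}, the sum in \eqref{eq:cov} equals $v_i\,\E[w(1-w)]\,(1+O(\bar u))$. Hence $v_i(V+O(\bar u))=\pi_0\pi_1Du_i$. That is, $v_i=\kappa u_i(1+o(1))$ uniformly in $i$, for some $\kappa\asymp1$. Put
\[
s^2=\sum_i\frac{u_i^2}{m_i(1-m_i)},\qquad Z=\frac1s\sum_i\frac{u_i(x_i-m_i)}{m_i(1-m_i)} .
\]
We may assume that $\pi,\lambda,s,\kappa$ converge, and we use the same letters for their limits. By Lindeberg's theorem, $Z$ tends to $N((k-\pi)s,1)$ under $P_k$, and to $N((h-\lambda)\kappa s,1)$ under $Q_h$. Under all four distributions $L=\beta+\gamma Z+o(1)$ in $L^2$, where $\beta$ is a constant and $\gamma=\kappa s>0$.

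By Lemma~\ref{lem:slice}, the functions $1,Z,w,Zw$ have the same means under $P$ and $Q$. Let $F$ be the difference of the two limiting densities of $Z$. Then
\begin{equation}\label{eq:orth}
\int\frac{F(z)\,g(z)}{1+e^{\beta+\gamma z}}\,dz=0\qquad\text{for all }g\in\operatorname{span}\{1,\ z,\ e^{\gamma z},\ ze^{\gamma z}\}.
\end{equation}
We conclude with the classical sign-change argument for Chebyshev systems \cite{KS,Lindsay}. A nonzero function $\sum_rg_r(z)e^{c_rz}$, with real polynomials $g_r$ and distinct real $c_r$, has fewer than $\sum_r(1+\deg g_r)$ real zeros, counted with multiplicity \cite[Part V, Problem 75]{PS}. Suppose that $F\ne0$. As $F$ is a Gaussian density times a sum of at most four exponentials, it changes sign at $k\le3$ points. Choose a nonzero $g$ vanishing at these points in the span of the first $k+1$ functions in \eqref{eq:orth}. These zeros of $g$ are simple, and it has no others. So $Fg$ has constant sign, contrary to \eqref{eq:orth}. Hence $F=0$, which gives $\lambda=\pi$ and $\kappa=1$ in the limit. Since $P$ and $Q$ have the same mean, the lemma follows.
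\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=|\theta-\theta^*|>0$. In both cases the $q_{hi}$ and $\lambda$ are bounded away from $0$ and $1$. So the functions
\[
A_k=\log\frac{\pi_kP_k}{\lambda_kQ_k},\qquad k=0,1,
\]
are affine, with gradients of norm $O(d)$, and $A_1-A_0=L^*-L$. Both $\theta$ and $\theta^*$ are fixed by \eqref{eq:EM}. Applying this to the affine functions $A_k$ gives
\begin{equation}\label{eq:key}
\E\big[(w^*-w)(L^*-L)\big]=J,\qquad J=\sum_k\sum_x\big(\pi_kP_k(x)-\lambda_kQ_k(x)\big)A_k(x).
\end{equation}
Here $J$ is the symmetrized Kullback--Leibler divergence between the two complete-data distributions, so $J\gtrsim d^2$. The left side of \eqref{eq:key} is $\E[\sigma'(\widetilde L)(A_1-A_0)^2]$ for some $\widetilde L$ between $L$ and $L^*$. The means of $A_0$ and $A_1$ under either $P_k$ are $O(d(1+|u|))$, because $d\lesssim1+|u|$.

Suppose that $S\to\infty$. Since $\sigma'(t)\le e^{-|t|}$, Lemma~\ref{lem:strong} and Cauchy--Schwarz bound the left side of \eqref{eq:key} by $O(e^{-cS/2}Sd^2)=o(d^2)$. This is a contradiction.

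Suppose that $S\asymp1$. Then $d\to0$, and the $A_k/d$ have bounded exponential moments under $P$. Therefore
\[
J=\sum_k\pi_k\E_k\big[(1-e^{-A_k})A_k\big]=\E\big[(1-w^*)A_0^2+w^*A_1^2\big]+O(d^3),
\]
while the left side of \eqref{eq:key} is $\E[w^*(1-w^*)(A_1-A_0)^2]+O(d^3)$. Subtracting gives
\[
\E\Big[\big((1-w^*)A_0+w^*A_1\big)^2\Big]=O(d^3).
\]
Hence $(A_0+e^{L^*}A_1)/d\to0$ in probability under $P_0$.

Let $I$ be the set of indices at which a coefficient of $A_0/d$ or $A_1/d$ exceeds $\sqrt{\bar u}$ in absolute value. Then $|I|\lesssim1/\bar u$, so these variables contribute $O(\bar u)$ to the variance of $L^*$. Lindeberg's theorem applies to the remaining variables. Along a subsequence, therefore, the law of $(L^*,A_0/d,A_1/d)$ under $P_0$ converges to that of
\[
(Y,\ \alpha_0Y+X_0,\ \alpha_1Y+X_1),
\]
where $\alpha_0,\alpha_1$ are constants and $Y$ is a nondegenerate normal variable independent of $(X_0,X_1)$. In the limit $\alpha_0Y+X_0+e^Y(\alpha_1Y+X_1)=0$ almost surely. Conditioning on $(X_0,X_1)$ shows that $\alpha_k=0$ and $X_k=0$. So $A_k/d\to0$ in $L^2(P_0)$. As the $A_k$ are affine and $|u|$ is bounded, the same holds in $L^2(P_1)$. Thus $J=o(d^2)$, which is again a contradiction.
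\end{proof}

\section{The EM algorithm over $\M_n$}\label{sec:EM}

The map \eqref{eq:EM} has fixed points on the boundary that are not critical; see \cite{A+}. It also fixes many trivial points. We now show that typical orbits converge to neither kind. Let $\theta^t$ be the orbit of a point $\theta^0$ in the interior of $\Theta$, and let $\ell_{\rm ind}$ be the maximum of $\ell$ over product distributions.

\subsection{General results}
We use the \L ojasiewicz method in the following local form, which comes from \cite{AMA}.

\begin{lemma}\label{lem:loj}
Let $y^*$ be an accumulation point of a sequence $y^t$, and let $f$ be analytic near $y^*$, with $f(y^t)$ nondecreasing. Suppose that there are $c,C>0$ such that, whenever $y^t$ is near $y^*$,
\[
f(y^{t+1})-f(y^t)\ge c\,|y^{t+1}-y^t|^2,\qquad|\nabla f(y^t)|\le C\,|y^{t+1}-y^t| .
\]
Then $y^t\to y^*$.
\end{lemma}

\begin{proof}
Put $e_t=f(y^*)-f(y^t)\downarrow0$. Near $y^*$, the \L ojasiewicz inequality gives $|\nabla f(y^t)|\ge c'e_t^\alpha$ with $0<\alpha<1$. Hence $e_t^{1-\alpha}-e_{t+1}^{1-\alpha}\ge c''|y^{t+1}-y^t|$. So once $y^t$ is close enough to $y^*$, the rest of the sequence stays near $y^*$ and has finite length.
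\end{proof}

\begin{proposition}\label{prop:conv}
Let $P$ be any strictly positive distribution on $\{0,1\}^n$. Either $\theta^t$ converges to a critical point with $\Lambda>0$, or $\lambda^t$ tends to $0$ or to $1$. If $\ell(\theta^0)>\ell_{\rm ind}$, then $\theta^t$ converges to a nontrivial critical point.
\end{proposition}

\begin{proof}
One step multiplies $\lambda_h$ by $\E[Q_h/Q]$, and it multiplies $Q_h(x_i=c)$ by
\begin{equation}\label{eq:factor}
\E\big[\mathbf 1_{\{x_i=c\}}Q_h^{(i)}/Q\big]\big/\,\E[Q_h/Q].
\end{equation}
Since $\ell$ increases along the orbit, $Q$ stays bounded below. So all these factors are bounded above and away from zero. The standard EM inequality and direct differentiation give
\[
\ell(\theta')-\ell(\theta)\ge\KL(\lambda'\|\lambda)+\sum_{h,i}\lambda_h'\KL(q'_{hi}\|q_{hi}),\qquad
\frac{\partial\ell}{\partial\lambda}=\frac{\lambda'-\lambda}{\Lambda},\qquad
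\frac{\partial\ell}{\partial q_{hi}}=\frac{\lambda_h'(q'_{hi}-q_{hi})}{q_{hi}(1-q_{hi})}.
\]
Replace each parameter $r$ by $\varphi=\arcsin\sqrt r$. Then $\ell$ is analytic in the new coordinates, and $\KL(r'\|r)\ge c(\varphi'-\varphi)^2$. Because the factors are bounded, also $|r'-r|\le C\sqrt{r(1-r)}\,|\varphi'-\varphi|$. So Lemma~\ref{lem:loj} applies at any accumulation point with $\Lambda>0$.

At the limit, the factor of a positive probability equals one. The factor of a vanishing probability is at most one, since otherwise that probability could not tend to zero. These are the conditions for a critical point.

If there is no such accumulation point, then $\lambda^t$ tends to $0$ or to $1$, as the factors are bounded. The last claim follows from the monotonicity of $\ell$.
\end{proof}

From now on $P$ is again given by $\theta^*$. We do not assume \eqref{eq:delta}, (A) or (B).

\begin{lemma}\label{lem:trivial}
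If $\theta^t$ does not converge to a nontrivial critical point, then $\lambda^t$ converges and $v^t\to0$.
\end{lemma}

\begin{proof}
Suppose first that $\theta^t$ converges to a trivial critical point with $\Lambda>0$. The limit is a fixed point, so \eqref{eq:cov} holds there. If $v_j$ were the only nonzero entry of $v$, then $(\E_1-\E_0)w\ne0$, and \eqref{eq:cov} would give $v_i\neq0$ for $i\ne j$. Hence $v=0$.

By Proposition~\ref{prop:conv} and label swapping, it remains to treat $\lambda^t\to0$. For $t\ge1$ the distribution $Q$ has mean $m$, so $q_0=m+O(\lambda)$. Write $z=q_1$ and
\[
\Gamma(z)=\E[B_z/B_m]=\sum_k\pi_k\prod_ig_{ki},\qquad g_{ki}=1+\frac{(p_{ki}-m_i)(z_i-m_i)}{m_i(1-m_i)}>0 .
\]
Then $\lambda'=\lambda(\Gamma(z)+O(\lambda))$. Up to a relative error $O(\lambda)$, the factors \eqref{eq:factor} for $z$ are those of the map
\[
\Phi(z)_i=z_i+z_i(1-z_i)\,\frac{\partial\log\Gamma}{\partial z_i},
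\]
which was derived in \cite{ZPT}. Jensen's inequality gives $\log\Gamma(\Phi(z))-\log\Gamma(z)\ge\sum_i\KL(\Phi(z)_i\|z_i)$. Put $\psi_i=\log(g_{1i}/g_{0i})$ and $\Psi=\sum_i\psi_i$. Then $\psi_i$ has the sign of $z_i-m_i$, and $\partial\Gamma/\partial z_i$ has the sign of $\Psi-\psi_i$.

The fixed points of $\Phi$ are the critical points of the polynomial $\Gamma$ restricted to the open faces of the cube. So $\Gamma$ takes finitely many values on them. If a fixed point has $0<z_i<1$, then $\Psi=\psi_i$. Since $\pi_0g_{0l}+\pi_1g_{1l}=1$ for all $l$, this gives
\[
\Gamma(z)=\prod_{l\ne i}g_{0l}=\prod_{l\ne i}g_{1l}=\prod_{l\ne i}g_{0l}^{\pi_0}g_{1l}^{\pi_1}\le1 .
\]
Equality forces $z_l=m_l$ for all $l\ne i$, and then $z=m$. Hence only finitely many fixed points have $\Gamma=1$.

We claim that $z^t$ converges. We have $\Gamma(z^{t+1})=\Gamma(\Phi(z^t))+o(1)$. So for large $t$, the sequence $\Gamma(z^t)$ cannot cross downwards a compact interval that contains no value of $\Gamma$ at a fixed point. Therefore $\Gamma(z^t)$ converges, all accumulation points of $z^t$ are fixed by $\Phi$, and $z^{t+1}-z^t\to0$. The limit of $\Gamma(z^t)$ is at most $1$, because $\lambda^t\to0$. If it equals $1$, there are finitely many accumulation points, and the claim follows. If it is less than $1$, then $\lambda^t=O(r^{2t})$ for some $r<1$. In the coordinates $\varphi=\arcsin\sqrt z$, as in Proposition~\ref{prop:conv},
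\[
\log\Gamma(z^{t+1})-\log\Gamma(z^t)\ge c|\varphi^{t+1}-\varphi^t|^2-O(r^{2t}),\qquad
|\nabla_\varphi\log\Gamma(z^t)|\le C|\varphi^{t+1}-\varphi^t|+O(r^{2t}).
\]
So Lemma~\ref{lem:loj} applies to $f(\varphi,\varepsilon)=\log\Gamma-\varepsilon^2$ and the sequence $(\varphi^t,Kr^t)$, for a large constant $K$. This proves the claim.

At the limit $z$, the factors of vanishing probabilities are at most one. So $z_i=1$ implies $\Psi\ge\psi_i>0$, and $z_i=0$ implies $\Psi\le\psi_i<0$. For all other $i$ we have $\psi_i=\Psi$. If $\Psi>0$, then all $\psi_i$ are positive. Hence $\Psi>\psi_i$ for all $i$, and $z=(1,\dots,1)$. But there $\Gamma=\E\prod_i(x_i/m_i)>1$, by Chebyshev's sum inequality. The case $\Psi<0$ is the same. So $\Psi=0$ and $z=m$, which means that $v^t\to0$.
\end{proof}

\begin{theorem}\label{thm:escape}
For every $n\ge3$ and almost every $\theta^0\in\Theta$, the EM algorithm converges to a nontrivial critical point.
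\end{theorem}

\begin{proof}
We use the stable manifold method of \cite{Lee+}. After one step the orbit lies in the connected manifold $\mathcal N$ of interior parameters with mean $m$. It has coordinates $(\lambda,v)$, with $q_0=m-\lambda v$ and $q_1=m+(1-\lambda)v$. In these coordinates \eqref{eq:EM} extends analytically to a neighbourhood of $[0,1]\times\{0\}$, where
\[
\lambda'=\lambda+O(|v|^2),\qquad v'=\Sigma\,\operatorname{diag}(\Sigma)^{-1}v+O(|v|^2),
\]
and $\Sigma$ is the covariance matrix of $P$. The matrix acting on $v$ is similar to the correlation matrix of $P$. That matrix is positive definite, has trace $n$, and is not the identity. So at each fixed point $(\lambda,0)$ the Jacobian is invertible and has an eigenvalue greater than one.

By the centre-stable manifold theorem \cite[Theorem III.7]{Shub}, each such point has a neighbourhood in which the points whose forward orbits never leave lie in a submanifold of positive codimension. Finitely many of these neighbourhoods cover $[0,1]\times\{0\}$. By Lemma~\ref{lem:trivial}, every exceptional orbit eventually enters the union of the corresponding submanifolds, which is a null set in $\mathcal N$.

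The EM map is analytic, both from the interior of $\Theta$ to $\mathcal N$ and from $\mathcal N$ to itself. It has full rank at $v=0$, and hence almost everywhere. So preimages of null sets are null, and the exceptional starting points form a null set.
\end{proof}

\subsection{Global convergence}
Theorem~\ref{thm:main}, Theorem~\ref{thm:escape} and Proposition~\ref{prop:conv} combine to give the following.

\begin{theorem}\label{thm:global}
Suppose that $P$ satisfies the hypotheses of Theorem~\ref{thm:main}. Then the EM algorithm converges to $\theta^*$, up to label swapping, from almost every starting point. It does so from every interior starting point with $\ell(\theta^0)>\ell_{\rm ind}$.
\end{theorem}

For a sample of size $N$ from $P$, the log-likelihood and the EM algorithm are obtained by replacing $P$ with the table $P_N$ of sample proportions.

\begin{corollary}\label{cor:sample}
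Suppose that $P$ satisfies the hypotheses of Theorem~\ref{thm:main}. For almost every $\theta^0$, the following holds with probability tending to one as $N\to\infty$. The MLE is unique up to label swapping, it lies in the interior of $\Theta$, and the EM algorithm started at $\theta^0$ converges to it.
\end{corollary}

\begin{proof}
Let $\theta^0$ be an interior point whose population orbit converges to the truth. Choose $t$ and $\eta>0$ with $\ell(\theta^t)>\ell_{\rm ind}+2\eta$. If $P_N$ is close to $P$, then after $t$ steps the sample orbit has log-likelihood above $\ell_{\rm ind}+\eta$, and above that of every product distribution. By Proposition~\ref{prop:conv} it converges to a critical point for $P_N$ with value above $\ell_{\rm ind}+\eta$.

As $P_N\to P$, such critical points can accumulate only at nontrivial critical points of $\ell$, hence at $\theta^*$ or its label swap. The parametrization of $\M_n$ has full rank at these two points, since $n\ge3$ and all $u_i\neq0$; see \cite[Corollary 7.17]{MOZ} or \cite{A+}. So the Hessian of $\ell$ is nonsingular there. By the implicit function theorem, there is exactly one critical point for $P_N$ near each of them. The global maximizers are also critical points with value above $\ell_{\rm ind}+\eta$, so they are these two points.
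\end{proof}

\end{document}
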